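\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmrk}{Remark}[section]
\newenvironment{prf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pf}{\mathbb{P}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\bf A Short Proof of Global Regularity and Long-time Bounds for the
2D Boussinesq Equations without Diffusivity in a Bounded Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ju's theorems on the viscous, non-diffusive 2D
Boussinesq equations with no-slip boundary condition: global regularity in
$V\times H^1$, $D(A)\times H^1$ and $D(A)\times H^2$, uniform bounds and
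absorbing sets for the velocity, and a growth bound for $\nabla\theta$. All of
them follow from one time-weighted energy estimate for $u_t$ on an interval of
fixed length, inserted into the stationary Stokes estimate. No spectral
decomposition, logarithmic inequality or maximal regularity is used. As a
by-product, $\|\nabla\theta(t)\|_2$ grows at most like $\exp(Ct^\beta)$ for
every $\beta>3/4$.

\medskip
{\bf Keywords:} Boussinesq equations, zero diffusivity, no-slip boundary
condition, persistence of regularity, absorbing set.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, and let
$e_2=(0,1)$. We study the system
\begin{equation}
\label{e:B}
\begin{gathered}
 u_t-\Delta u+u\cdot\nabla u+\nabla p=\theta e_2,\qquad \nabla\cdot u=0,\qquad
 \theta_t+u\cdot\nabla\theta=0,\\
 u|_{\partial\Omega}=0,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0),
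\end{gathered}
\end{equation}
for the velocity $u$, pressure $p$ and temperature $\theta$ of a viscous fluid
that does not conduct heat. The spaces $H$, $V$ and the Stokes operator $A$ are
recalled in Section~\ref{s:pre}.

In the whole plane, global regularity for smooth data is due to Chae \cite{C}
and Hou and Li \cite{HL}. Weak solutions exist and are unique by Danchin and
Paicu \cite{DP} in the plane and by He \cite{He} in a bounded domain. For
\eqref{e:B}, Lai, Pan and Zhao \cite{LPZ} treated compatible $H^3$ data, and Hu,
Kukavica and Ziane \cite{HKZ} treated data in $D(A)\times H^1$. Ju \cite{Ju} then
proved that regularity persists in $V\times H^1$ and in $D(A)\times H^2$. He also
proved that the velocity is uniformly bounded, that it has an absorbing set in
$D(A)$ independent of $u_0$, and that $\|\nabla\theta(t)\|_2\ls Ce^{Ct^2}$.

The difficulty in these results is to bound $\int_0^t\|\nabla u\|_\infty\,d\tau$,
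in particular near $t=0$ when $u_0$ is only in $V$. Ju uses a dyadic
decomposition of the spectrum of $A$ for short times, and an $H^3$ estimate with
the Brezis--Gallouet inequality for long times. The later proofs known to us
use maximal $L^p$--$L^q$ regularity for the time-dependent Stokes system. In
this way Zhou \cite{Z} and Ayd{\i}n and Jayanti \cite{AJ} obtained persistence
in $V\times H^1$, and also for rougher velocities, which we do not treat. With
the same tool, Kukavica and Wang \cite{KW} lowered the growth bound to
$Ce^{Ct}$, and Kukavica, Massatt and Ziane \cite{KMZ} lowered it to
$C_\varepsilon e^{\varepsilon t}$; see also \cite{AKZ}. On either route, the
uniform bound for $\|Au\|_2$ comes from a further argument, an energy estimate
for $u_t$.

We show that this last estimate is enough for everything. With the weight $t$,
it bounds $t\|u_t\|_2^2$ and $\int t\|\nabla u_t\|_2^2\,dt$ for $u_0\in V$.
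Regarding the momentum equation as a stationary Stokes system then gives, for
$0<t\ls3$,
\[
 \|\nabla u\|_\infty\ls C\|u\|_{W^{2,4}}\ls K(1+\|u_t\|_4)
 \ls K\big(t^{-2/3}+t\|\nabla u_t\|_2^2\big),
\]
and the right side is integrable. Here $K$ depends on $\theta$ only through the
conserved norm $\|\theta\|_4$. So no derivative of $\theta$ feeds back into the
estimate, and there is no coupled system of inequalities to close. The
long-time bounds follow by applying the same local estimate again from a later
time. This proves Theorems~3.1, 3.2, 4.1 and 5.1 of \cite{Ju} together. We
estimate difference quotients of the given weak solution, so the nonlinear
system never has to be approximated.

The ingredients have a history. The estimate for $u_t$, with $\theta_t$ removed
by an integration by parts, appears in \cite{LPZ,Ju,KMZ}. The closest argument
to ours is that of \cite{LPZ}, where it is combined with the stationary Stokes
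estimate for smooth data on finite time intervals. Using time weights to get a
Lipschitz velocity from $H^1$ data is a device from the theory of fluids with
variable density; see Paicu, Zhang and Zhang \cite{PZZ} and Danchin and Mucha
\cite{DM}, who build on Hoff \cite{Ho}. Our contribution is to observe that this
device, on one interval of fixed length, replaces all the other tools above.

A few more lines give the growth bound $\exp(Ct^\beta)$ for every $\beta>3/4$.
Whether some $\beta<1$ is possible was asked in \cite{KMZ}, and we have not
found an answer in the literature for the no-slip condition. The interpolation
used for this step follows Kiselev, Park and Yao \cite[Proposition~2.4]{KPY},
who obtained a subexponential bound for a class of data on $\R^2$ and on the
torus.

Section~\ref{s:pre} collects the notation and the standard facts we need.
Section~\ref{s:u} contains the main estimate and the results on the velocity.
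Section~\ref{s:t} deduces the results on the temperature.

\section{Preliminaries}
\label{s:pre}

\subsection{Notation and Classical Results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(\cdot,\cdot)$ for the
inner product of $L^2$. The letter $C$ denotes constants depending only on
$\Omega$ and on the exponents involved. Let $V$ be the space of divergence-free
fields in $H_0^1$, let $H$ be its closure in $L^2$, and let $\Pf$ be the
orthogonal projection onto $H$. The Stokes operator $A=-\Pf\Delta$ has domain
$D(A)=H^2\cap V$ and least eigenvalue $\lambda_1>0$. We set
$B(v,w)=\Pf(v\cdot\nabla w)$, so that $(B(v,w),w)=0$ for $v,w\in V$. We use
freely the embeddings $H^1\subset L^q$ ($q<\infty$) and
$W^{2,4}\subset W^{1,\infty}$, and Ladyzhenskaya's inequality
$\|g\|_4^2\ls C\|g\|_2\|g\|_{H^1}$.

\begin{defn}
A weak solution of \eqref{e:B} is a pair with
$u\in C([0,T];H)\cap L^2(0,T;V)$ and $\theta\in C([0,T];L^2)$ for every $T>0$,
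which takes the initial values and satisfies
\begin{equation}
\label{e:u}
 u_t+Au+B(u,u)=\Pf(\theta e_2)\quad\text{in }L^2(0,T;V'),
\end{equation}
\begin{equation}
\label{e:t}
 (\theta(t),\phi(t))-(\theta(s),\phi(s))
 =\int_s^t(\theta,\phi_t+u\cdot\nabla\phi)\,d\tau
\end{equation}
for all $0\ls s\ls t$ and $\phi\in C^1(\overline\Omega\times[s,t])$.
\end{defn}

For $(u_0,\theta_0)\in H\times L^2$ there is exactly one weak solution
\cite{He}, and $(u,\theta)$ always denotes this solution. Our estimates use
only the definition and the following three classical facts.

\begin{description}
\item[(F1)] {\em Strong solutions of the 2D Navier--Stokes equations}
\cite[Ch.~III, Theorems~3.2 and 3.10]{T}. Let $v_0\in V$ and $f\in L^2(0,T;H)$.
The unique solution $v\in C([0,T];H)\cap L^2(0,T;V)$ of $v_t+Av+B(v,v)=f$,
$v(0)=v_0$, satisfies
\[
 v\in C([0,T];V)\cap L^2(0,T;D(A)),\qquad v_t\in L^2(0,T;H).
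\]
These norms are bounded in terms of $\Omega$, $T$ and upper bounds for
$\|\nabla v_0\|_2$ and $\|f\|_{L^2(0,T;H)}$. (This is the usual estimate obtained
by testing with $v$ and with $Av$.)

\item[(F2)] {\em The stationary Stokes estimate}
\cite[Ch.~I, Propositions~2.2 and 2.3]{T}. For $2\ls q<\infty$, integers
$m\gs0$ and $f\in W^{m,q}$,
\[
 \|A^{-1}\Pf f\|_{W^{m+2,q}}\ls C\|f\|_{W^{m,q}}.
\]

\item[(F3)] {\em Conservation of Lebesgue norms} \cite[Section~II]{DL}, applied
after extending $u$ and $\theta$ by zero. If $u\in L^2(0,T;V)$ and
$\theta\in C([0,T];L^2)$ satisfy \eqref{e:t}, then
$\|\theta(t)\|_q=\|\theta_0\|_q$ for all $t$ and all $2\ls q<\infty$.
\end{description}

\subsection{The Energy Estimate}

Testing \eqref{e:u} with $u=(u_1,u_2)$ gives
\begin{equation}
\label{e:en}
 \frac12\ddt\|u\|_2^2+\|\nabla u\|_2^2=(\theta,u_2)
 \ls\frac12\|\nabla u\|_2^2+\frac1{2\lambda_1}\|\theta_0\|_2^2 .
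\end{equation}
Since $\|\nabla u\|_2^2\gs\lambda_1\|u\|_2^2$, it follows that
$\|u(t)\|_2^2\ls e^{-\lambda_1t}\|u_0\|_2^2+C\|\theta_0\|_2^2$. Integrating
\eqref{e:en} over $[t,t+1]$ then yields
\begin{equation}
\label{e:avg}
 \int_t^{t+1}\|\nabla u\|_2^2\,d\tau
 \ls e^{-\lambda_1t}\|u_0\|_2^2+C\|\theta_0\|_2^2,\qquad t\gs0.
\end{equation}

\subsection{The Transport Estimate}

The next lemma is standard. We include a proof to show that it applies to the
weak solution.

\begin{lemm}
\label{l:tr}
Suppose that $u\in L^1(0,T;W^{2,4})$. If $\theta_0\in H^1$, respectively
$\theta_0\in H^2$, then for $0\ls t\ls T$
\begin{align}
 \|\nabla\theta(t)\|_2&\ls\|\nabla\theta_0\|_2
   \exp\Big(\int_0^t\|\nabla u\|_\infty\,d\tau\Big),\label{e:tr1}\\
 \|\theta(t)\|_{H^2}&\ls\|\theta_0\|_{H^2}
   \exp\Big(C\int_0^t\|u\|_{W^{2,4}}\,d\tau\Big).\label{e:tr2}
\end{align}
\end{lemm}

\begin{prf}
If $u$ and $\theta$ are smooth, differentiate the transport equation once or
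twice and test with the same derivative of $\theta$. This gives
\begin{align*}
 \ddt\|\nabla\theta\|_2^2&\ls2\|\nabla u\|_\infty\|\nabla\theta\|_2^2,\\
 \ddt\|\nabla^2\theta\|_2^2&\ls C\big(\|\nabla u\|_\infty\|\nabla^2\theta\|_2
   +\|\nabla^2u\|_4\|\nabla\theta\|_4\big)\|\nabla^2\theta\|_2
   \ls C\|u\|_{W^{2,4}}\|\theta\|_{H^2}^2,
\end{align*}
and both bounds follow.

In general, take $f^n\in C_c^\infty(\Omega\times(0,T))$ tending to $-\Delta u$
in $L^1(0,T;L^4)$. By (F2), the $V$-valued fields $u^n=A^{-1}\Pf f^n$ are smooth
and tend to $u$ in $L^1(0,T;W^{2,4})$. Take
$\theta_0^n\in C^\infty(\overline\Omega)$ tending to $\theta_0$ in $H^1$,
respectively $H^2$, and let $\theta^n$ be its transport by the flow of $u^n$.
The bounds hold for $(u^n,\theta^n)$. By (F3) and \eqref{e:t} with
$\phi=\theta^n$,
\[
 \|\theta(t)-\theta^n(t)\|_2^2=\|\theta_0-\theta_0^n\|_2^2
 -2\int_0^t\big(\theta,(u-u^n)\cdot\nabla\theta^n\big)\,d\tau\longrightarrow0 .
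\]
So the bounds pass to $\theta(t)$ by weak lower semicontinuity.
\end{prf}

\section{Global Regularity of the Velocity}
\label{s:u}

In this section the temperature is only assumed to lie in $L^4$.

\subsection{The Local Estimate}

\begin{prop}
\label{p:loc}
Suppose that $(u_0,\theta_0)\in V\times L^4$ and
$\|\nabla u_0\|_2+\|\theta_0\|_4\ls R$. There is a constant $K$, depending only
on $\Omega$ and $R$, such that for $0<t\ls3$
\begin{equation}
\label{e:loc}
 \|\nabla u(t)\|_2^2+t\|u_t(t)\|_2^2+t\|Au(t)\|_2^2
 +\int_0^3\big(\tau\|\nabla u_t\|_2^2+\|u\|_{W^{2,4}}\big)\,d\tau\ls K.
\end{equation}
If $u_0\in D(A)$, then \eqref{e:loc} also holds without the weights $t$ and
$\tau$, with $K$ depending in addition on $\|Au_0\|_2$.
\end{prop}

\begin{prf}
We let $K$ change from line to line. By (F3), and (F1) with
$f=\Pf(\theta e_2)$,
\begin{equation}
\label{e:strong}
 \sup_{0\ls t\ls4}\big(\|\theta\|_4+\|\nabla u\|_2\big)
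 +\int_0^4\|u_t\|_2^2\,dt\ls K.
\end{equation}

{\bf Step 1}. The estimate for $u_t$. For $0<h<1$ and $0\ls t\ls3$, put
\[
 w(t)=\frac{u(t+h)-u(t)}h,\qquad \rho(t)=\frac{\theta(t+h)-\theta(t)}h.
\]
Then $w\in H^1(0,3;H)\cap L^2(0,3;D(A))$ and
\[
 w_t+Aw+B(u(t+h),w)+B(w,u)=\Pf(\rho e_2).
\]
By \eqref{e:strong} we have $\int_0^3\|w\|_2^2\,dt\ls K$ and
$\|\theta u\|_2\ls\|\theta\|_4\|u\|_4\ls K$. The second bound and \eqref{e:t}
give $|(\rho(t),\phi)|\ls K\|\nabla\phi\|_2$ for $\phi\in C^1(\overline\Omega)$,
and hence for $\phi\in H^1$. Testing with $w$, we get
\[
 \frac12\ddt\|w\|_2^2+\|\nabla w\|_2^2
 \ls\|\nabla u\|_2\|w\|_4^2+K\|\nabla w\|_2
 \ls K(1+\|w\|_2)\|\nabla w\|_2,
\]
and therefore
\begin{equation}
\label{e:w}
 \ddt\|w\|_2^2+\|\nabla w\|_2^2\ls K(1+\|w\|_2^2).
\end{equation}
Multiply by $t$ and integrate. Since $\int_0^3\|w\|_2^2\,dt\ls K$, this bounds
$t\|w(t)\|_2^2$ and $\int_0^3\tau\|\nabla w\|_2^2\,d\tau$ independently of $h$.
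As $h\to0$ we have $w\to u_t$ in $L^2(0,3;H)$, so for almost every $t\in(0,3)$
\begin{equation}
\label{e:ut}
 t\|u_t(t)\|_2^2+\int_0^3\tau\|\nabla u_t\|_2^2\,d\tau\ls K.
\end{equation}

{\bf Step 2}. The Stokes estimate. At almost every time,
$Au=\Pf(\theta e_2-u_t-u\cdot\nabla u)$. Since
$\|u\cdot\nabla u\|_2\ls\|u\|_4\|\nabla u\|_4\ls K\|Au\|_2^{1/2}$, Young's
inequality gives
\[
 \|Au\|_2\ls K(1+\|u_t\|_2).
\]
Thus $t\|Au\|_2^2\ls K$. This extends to every $t\in(0,3]$ because $u$ is
continuous in $V$, and then so does the bound on $t\|u_t\|_2^2$, with $u_t(t)$
given by \eqref{e:u}. Next, (F2) and
$\|u\cdot\nabla u\|_q\ls\|u\|_{2q}\|\nabla u\|_{2q}$ give, for $2\ls q<\infty$,
\begin{equation}
\label{e:St}
 \|u\|_{W^{2,q}}\ls C\big(\|\theta_0\|_q+\|u_t\|_q+\|\nabla u\|_2\|Au\|_2\big).
\end{equation}
For $q=4$ the right side is at most $K(1+\|u_t\|_4)$. By \eqref{e:ut} and
Young's inequality,
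\[
 \|u_t\|_4\ls C\|u_t\|_2^{1/2}\|\nabla u_t\|_2^{1/2}
 \ls Kt^{-1/2}\big(t\|\nabla u_t\|_2^2\big)^{1/4}
 \ls K\big(t^{-2/3}+t\|\nabla u_t\|_2^2\big).
\]
The integral of this over $(0,3)$ is at most $K$, which proves \eqref{e:loc}.

{\bf Step 3}. The case $u_0\in D(A)$. Now let $K$ depend on $\|Au_0\|_2$ as
well. Testing \eqref{e:u} with $z=u-u_0$ gives
\[
 \frac12\ddt\|z\|_2^2+\|\nabla z\|_2^2
 =(\theta e_2-Au_0-u\cdot\nabla u_0,z)\ls K\|z\|_2 .
\]
Hence $\|z(h)\|_2\ls Kh$, that is, $\|w(0)\|_2\ls K$. So \eqref{e:w} can be
integrated without the weight, and the rest of the proof is unchanged.
\end{prf}

\subsection{Uniform Bounds and Absorbing Sets}

We collect the quantities to be bounded in
\[
 E(t)=\|\nabla u(t)\|_2^2+\|u_t(t)\|_2^2+\|Au(t)\|_2^2
 +\int_t^{t+1}\big(\|\nabla u_t\|_2^2+\|u\|_{W^{2,4}}\big)\,d\tau .
\]

\begin{thrm}
\label{t:u}
Suppose that $(u_0,\theta_0)\in V\times L^4$.
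\begin{enumerate}
\item[\rm(i)] $u\in L^\infty(0,\infty;V)$ and $\sup_{t\gs2}E(t)<\infty$.
\item[\rm(ii)] There is a constant $K_0$, depending only on $\Omega$ and
$\|\theta_0\|_4$, such that
\[
 E(t)\ls K_0\qquad\text{for all }\ t\gs T_0:=2+2\lambda_1^{-1}\log(1+\|u_0\|_2).
\]
In particular, $\|\nabla u\|_2$, $\|Au\|_2$, $\|u_t\|_2$ and
$\int_t^{t+1}\|\nabla u_t\|_2^2\,d\tau$ have a bounded absorbing set that is
independent of $u_0$.
\item[\rm(iii)] If $u_0\in D(A)$, then $\sup_{t>0}E(t)<\infty$. Thus
$u\in L^\infty(0,\infty;D(A))$ and
$u_t\in L^\infty(0,\infty;H)\cap L^2_{\rm loc}([0,\infty);V)$.
\end{enumerate}
\end{thrm}

\begin{prf}
Let $t\gs2$. By \eqref{e:avg} and (F3), there is $s\in[t-2,t-1]$ such that
$u(s)\in V$ and
\[
 \|\nabla u(s)\|_2+\|\theta(s)\|_4
 \ls R(t):=e^{-\lambda_1(t-2)/2}\|u_0\|_2+C\|\theta_0\|_4 .
\]
Apply Proposition~\ref{p:loc} with initial time $s$. Since
$[t,t+1]\subset[s+1,s+3]$, the weights are at least $1$ on $[t,t+1]$. So $E(t)$
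is bounded in terms of any upper bound for $R(t)$. Now $R(t)\ls R(2)$ for
$t\gs2$, and $R(t)\ls1+C\|\theta_0\|_4$ for $t\gs T_0$. This proves all the
assertions for $t\gs2$. For $t\ls2$, use Proposition~\ref{p:loc} with initial
time $0$.
\end{prf}

\section{Global Regularity in $V\times H^1$ and $D(A)\times H^2$}
\label{s:t}

\subsection{Persistence of Regularity}

Since $H^1\subset L^4$, the results of Section~\ref{s:u} apply whenever
$\theta_0\in H^1$.

\begin{thrm}
\label{t:main}
Suppose that $(u_0,\theta_0)\in V\times H^1$. Then
\[
 u\in L^\infty(0,\infty;V),\qquad
 \theta\in L^\infty_{\rm loc}([0,\infty);H^1),
\]
the conclusions of Theorem~\ref{t:u} hold, and
\begin{equation}
\label{e:exp}
 \|\nabla\theta(t)\|_2\ls\|\nabla\theta_0\|_2\,e^{C_1+C_0t},\qquad t\gs0.
\end{equation}
Here $C_0$ depends only on $\Omega$ and $\|\theta_0\|_4$, while $C_1$ depends
also on $\|\nabla u_0\|_2$. If $\theta_0\in H^2$, then in addition
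$\|\theta(t)\|_{H^2}\ls\|\theta_0\|_{H^2}\,e^{C_1+C_0t}$ for $t\gs0$.
\end{thrm}

\begin{prf}
Use Proposition~\ref{p:loc} on $[0,2]$, Theorem~\ref{t:u}(i) on $[2,T_0]$, and
Theorem~\ref{t:u}(ii) after $T_0$. They give
$\int_0^t\|u\|_{W^{2,4}}\,d\tau\ls K_1+K_0t$, where $K_1$ depends only on
$\Omega$, $\|\nabla u_0\|_2$ and $\|\theta_0\|_4$. Now apply Lemma~\ref{l:tr}.
\end{prf}

\begin{rmrk}
\rm Theorem~\ref{t:main} contains \cite[Theorem~4.1]{Ju}, since \eqref{e:exp} is
stronger than a bound $Ce^{Ct^2}$. It also gives
$e^{-t^2}\|\nabla\theta(t)\|_2\to0$ for every $u_0$, and so contains
\cite[Theorem~3.2]{Ju}. Theorem~\ref{t:u} contains \cite[Theorem~3.1]{Ju}, and
together with the $H^2$ bound it gives \cite[Theorem~5.1]{Ju}. The $H^2$ bound
itself needs only $u_0\in V$.
\end{rmrk}

\begin{rmrk}
\rm On $\R^2$ and on the torus, the same argument gives persistence of
regularity on every finite time interval. One works with the full $H^1$ and
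$H^2$ norms of $u$, replaces (F2) by the Calder\'on--Zygmund estimate
$\|\nabla^2v\|_q\ls C\|\Delta v\|_q$ and the boundedness of $\Pf$ on $L^q$, and
approximates by mollification in Lemma~\ref{l:tr}. We claim no uniform bounds
there.
\end{rmrk}

\subsection{Subexponential Growth of $\|\nabla\theta\|_2$}

The following improvement is not needed for the results above. It uses the
finiteness of the total dissipation, as in \cite{DWZZ,KMZ,KPY}.

\begin{thrm}
\label{t:sub}
Suppose that $(u_0,\theta_0)\in V\times H^1$ and $\beta>3/4$. There is a
constant $M$, depending only on $\Omega$, $\beta$, $\|\nabla u_0\|_2$ and
$\|\theta_0\|_{H^1}$, such that
\[
 \|\nabla\theta(t)\|_2\ls\|\nabla\theta_0\|_2\exp\big(M(1+t)^\beta\big),
 \qquad t\gs0.
\]
\end{thrm}

\begin{prf}
We let $M$ change from line to line. Taking $\phi=x_2$ in \eqref{e:t} gives
$\int_0^t(\theta,u_2)\,d\tau=(\theta(t)-\theta_0,x_2)$, which is bounded by
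(F3). The identity in \eqref{e:en} therefore yields
$\int_0^\infty\|\nabla u\|_2^2\,d\tau\ls M$.

Choose $2<q<\infty$ so large that $a=q/(2q-2)$ satisfies $(1+a)/2\ls\beta$. By
\eqref{e:St}, the embedding $H^1\subset L^q$ and Theorem~\ref{t:u}(i), we have
$\int_2^t\|u\|_{W^{2,q}}\,d\tau\ls Mt$ for $t\gs2$. The Gagliardo--Nirenberg
inequality $\|\nabla u\|_\infty\ls C\|\nabla u\|_2^{1-a}\|u\|_{W^{2,q}}^a$ and
H\"older's inequality now give
\[
 \int_2^t\|\nabla u\|_\infty\,d\tau
 \ls C\,t^{\frac{1-a}2}\Big(\int_2^t\|\nabla u\|_2^2\,d\tau\Big)^{\frac{1-a}2}
 \Big(\int_2^t\|u\|_{W^{2,q}}\,d\tau\Big)^a\ls Mt^{\frac{1+a}2}.
\]
The integral over $[0,2]$ is bounded by Proposition~\ref{p:loc}, and
\eqref{e:tr1} completes the proof.
\end{prf}

\begin{thebibliography}{99}

\bibitem{AJ} M. S. Ayd{\i}n and P. C. Jayanti,
{\em Fractional regularity, global persistence, and asymptotic properties of the
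Boussinesq equations on bounded domains}, arXiv:2403.12509.

\bibitem{AKZ} M. S. Ayd{\i}n, I. Kukavica and M. Ziane,
{\em On asymptotic properties of the Boussinesq equations}, arXiv:2304.00481.

\bibitem{C} D. Chae,
{\em Global regularity for the 2D Boussinesq equations with partial viscosity
terms}, Adv. Math. {\bf 203} (2006), 497--513.

\bibitem{DM} R. Danchin and P. B. Mucha,
{\em The incompressible Navier--Stokes equations in vacuum},
Comm. Pure Appl. Math. {\bf 72} (2019), 1351--1385.

\bibitem{DP} R. Danchin and M. Paicu,
{\em Les th\'eor\`emes de Leray et de Fujita--Kato pour le syst\`eme de
Boussinesq partiellement visqueux},
Bull. Soc. Math. France {\bf 136} (2008), 261--309.

\bibitem{DL} R. J. DiPerna and P.-L. Lions,
{\em Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. {\bf 98} (1989), 511--547.

\bibitem{DWZZ} C. R. Doering, J. Wu, K. Zhao and X. Zheng,
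{\em Long time behavior of the two-dimensional Boussinesq equations without
buoyancy diffusion}, Physica D {\bf 376--377} (2018), 144--159.

\bibitem{He} L. He,
{\em Smoothing estimates of 2d incompressible Navier--Stokes equations in
bounded domains with applications}, J. Funct. Anal. {\bf 262} (2012),
3430--3464.

\bibitem{Ho} D. Hoff,
{\em Global solutions of the Navier--Stokes equations for multidimensional
compressible flow with discontinuous initial data},
J. Differential Equations {\bf 120} (1995), 215--254.

\bibitem{HL} T. Y. Hou and C. Li,
{\em Global well-posedness of the viscous Boussinesq equations},
Discrete Contin. Dyn. Syst. {\bf 12} (2005), 1--12.

\bibitem{HKZ} W. Hu, I. Kukavica and M. Ziane,
{\em On the regularity for the Boussinesq equations in a bounded domain},
J. Math. Phys. {\bf 54} (2013), 081507.

\bibitem{Ju} N. Ju,
{\em Global regularity and long-time behavior of the solutions to the 2D
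Boussinesq equations without diffusivity in a bounded domain},
J. Math. Fluid Mech. {\bf 19} (2017), 105--121. Theorem numbers refer to
arXiv:1508.06176.

\bibitem{KPY} A. Kiselev, J. Park and Y. Yao,
{\em Small scale formation for the 2D Boussinesq equation}, arXiv:2211.05070.

\bibitem{KMZ} I. Kukavica, D. Massatt and M. Ziane,
{\em Asymptotic properties of the Boussinesq equations with Dirichlet boundary
conditions}, arXiv:2109.14672.

\bibitem{KW} I. Kukavica and W. Wang,
{\em Long time behavior of solutions to the 2D Boussinesq equations with zero
diffusivity}, arXiv:1911.03049.

\bibitem{LPZ} M.-J. Lai, R. Pan and K. Zhao,
{\em Initial boundary value problem for two-dimensional viscous Boussinesq
equations}, Arch. Ration. Mech. Anal. {\bf 199} (2011), 739--760.

\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang,
{\em Global unique solvability of inhomogeneous Navier--Stokes equations with
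bounded density}, Comm. Partial Differential Equations {\bf 38} (2013),
1208--1234.

\bibitem{T} R. Temam,
{\em Navier--Stokes Equations. Theory and Numerical Analysis},
AMS Chelsea Publishing, 2001.

\bibitem{Z} D. Zhou,
{\em Global regularity of the two-dimensional Boussinesq equations without
diffusivity in bounded domains}, arXiv:1510.01960.

\end{thebibliography}
\end{document}
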